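\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb R^{N\times n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u_\varepsilon}
\newcommand{\LL}{\mathrm L}
\newcommand{\WW}{\mathrm W}
\newcommand{\CC}{\mathrm C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{A direct proof of regularity for minimizers of\\ autonomous convex variational integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the higher integrability theorem of Carozza, Kristensen and Passarelli di Napoli for minimizers of $\int_\Omega F(Dv)\dd x$, where $F$ is strongly $p$--convex with $q$--growth and $1<p\le q<p^*$. The minimizer is compared with one explicit competitor, and Jensen's inequality converts the comparison into a bound for the level sets of the gradient. The proof uses no regularized problems, duality, Euler--Lagrange system or fractional spaces, and it applies to all local minimizers and to nondifferentiable integrands. The same method yields their higher differentiability theorem for $q<np/(n-1)$. In the degenerate superquadratic case that theorem needs a condition on $F'$ at the origin, as we show by an example.
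\end{abstract}

\section{Introduction and Statement of Results}

This paper is about the interior regularity of minimizers of
\[
\mathfrak F(v,O)=\int_O F(Dv(x))\dd x .
\]
Here $v$ maps a bounded open set $\Omega\subset\R^n$ into $\R^N$, and $O\subset\Omega$ is open. Given exponents $1<p\le q<\infty$ and constants $L,\ell>0$, $\mu\ge0$, we write $\langle\xi\rangle=(\mu^2+|\xi|^2)^{1/2}$ and assume that $F\colon\M\to\R$ satisfies
\begin{gather}
F(\xi)\le L(|\xi|^q+1)\quad\text{for all }\xi\in\M, \tag{H1}\\
\xi\mapsto F(\xi)-\ell\langle\xi\rangle^p\quad\text{is convex.}\tag{H2}
\end{gather}

\begin{definition}
We call $u\in\WW^{1,1}_\loc(\Omega,\R^N)$ a local $F$--minimizer when $F(Du)\in\LL^1_\loc(\Omega)$ and $\mathfrak F(u,O)\le\mathfrak F(v,O)$ for all open $O\Subset\Omega$ and all $v\in u+\WW^{1,p}_0(O,\R^N)$.
\end{definition}

The regularity theory for such integrals with $(p,q)$ growth goes back to Marcellini \cite{M1,M2}. Finite energy gives only $Du\in\LL^p_\loc$, and the first problem is to improve this exponent. Esposito, Leonetti and Mingione \cite{ELM} treated the range $q<\frac{n+1}np$. Carozza, Kristensen and Passarelli di Napoli \cite{CKP} reached $Du\in\LL^q_\loc$ for $q<\frac{np}{n-1}$, and obtained a gain of integrability for all $q<p^*$. As usual $p^*=\frac{np}{n-p}$ for $p<n$ and $p^*=\infty$ for $p\ge n$; we also read $\frac{np}{n-1}=\infty$ for $n=1$.

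The proof in \cite{CKP} builds an increasing sequence of integrands with $p$--growth, shows that their minimizers converge strongly, and bounds the stresses in $\LL^{q/(q-1)}$ by convex duality. It then applies difference quotients and two Besov embeddings. Later work has extended the result in several directions. Koch and Kristensen \cite{KK} carry out the duality step without growth assumptions, again by approximating the integrand. Koch \cite{K} proves estimates up to the boundary, by means of regularized problems and Besov spaces. Sch\"affner \cite{Sch} and De Filippis, Koch and Kristensen \cite{DKK} allow larger gaps between $p$ and $q$ under additional upper bounds on $F''$.

Our purpose is to prove the main theorem of \cite{CKP} directly from the definition of minimality, in the following form.

\begin{theorem}\label{th1}
Let $F$ satisfy (H1), (H2) with $1<p\le q<p^*$, and let $u$ be a local $F$--minimizer. If $q<\frac{np}{n-1}$, then $u\in\WW^{1,q}_\loc(\Omega,\R^N)$. If $q\ge\frac{np}{n-1}$, then $u\in\WW^{1,r}_\loc(\Omega,\R^N)$ for all $1\le r<\bar p$, where
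\begin{equation}\label{pbar}
\bar p:=\frac{p-1}{1-\frac1n-\frac1q}=\frac{np}{n-\frac p{p-1}\bigl(1-n(\frac1p-\frac1q)\bigr)} .
\end{equation}
\end{theorem}

This contains \cite[Theorem 1]{CKP}, where in addition $F$ is $\CC^1$ and $u$ minimizes in a Dirichlet class with datum in $\WW^{1,q}(\Omega,\R^N)$. The proof tests minimality once, with
\[
v=(1-\theta)u+\theta(1-t)\ue ,
\]
where $\theta$ is a cut--off function and $\ue$ is the average of $u$ over balls of radius $\eps$. The weights of $u$ and $\ue$ add up to $1-t\theta$, and the spare weight $t\theta$ carries the term containing $D\theta$. It follows that averaging lowers the energy by very little (Proposition \ref{compare}). But averaging removes all large values of the gradient, so the set where $Du$ is large must be small (Lemma \ref{tail}).

Several of the ingredients have been used before. The closest precedent that we know is the work of Peletier, Planqu\'e and R\"oger \cite{PPR}. They compare a minimizer with its mollification, apply Jensen's inequality to the integrand minus a quadratic, and deduce $u\in\WW^{1,2}$ from the decay of $\int(f(u)-f(\ue))$. Localized convex combinations of a minimizer with its translates are the basis of Savar\'e's method \cite{Sav}, which is applied to $(p,q)$ growth in \cite{K}. Scaling by a factor below one to absorb a cut--off error is a familiar device in the approximation of convex functionals, see for instance \cite{KRS}; for related variations in the study of the Euler--Lagrange equation see \cite{BCM}. The final iteration on exponents has a counterpart in \cite{CKP}. Our contribution is to tie $t$ to $\eps$, which replaces approximation and duality, and to read off level set bounds by truncating the integrand, which replaces difference quotients and Besov embeddings.

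The level set lemma also leads to the second result of \cite{CKP}. Put $V(\xi):=\langle\xi\rangle^{\frac{p-2}2}\xi$.

\begin{theorem}\label{th2}
Let $F$ be $\CC^1$ and satisfy (H1), (H2) with $1<p\le q<\frac{np}{n-1}$. If both $\mu=0$ and $p>2$, assume also that for some constant $L'$
\begin{equation}
|F'(\xi)-F'(0)|\le L'|\xi|^{\frac{p-2}2}\quad\text{whenever }|\xi|\le1.\tag{H3}
\end{equation}
Then $V(Du)\in\WW^{1,2}_\loc(\Omega,\M)$ for every local $F$--minimizer $u$.
\end{theorem}

For $\mu>0$, and for $p\le2$, this is exactly \cite[Theorem 2]{CKP}. In the remaining case the statement there (we refer to the arXiv version) does not include (H3). Its proof, however, estimates $|F'(\xi)|$ by a multiple of $\langle\xi\rangle^{q-1}$, and for $\mu=0$ this is an extra assumption stronger than (H3). The condition cannot simply be omitted: Proposition \ref{example} gives a counterexample for every $p=q>2$. Our proof of Theorem \ref{th2} needs neither the higher order perturbation nor the hole--filling argument of \cite{CKP}.

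\section{Preliminaries}

Throughout, $F$ satisfies (H1), (H2) with $q<p^*$, and $u$ is a local $F$--minimizer. Subtracting an affine function from $F$ preserves the minimizers and the hypotheses, up to the value of $L$. We subtract a supporting affine function of $F-\ell\langle\cdot\rangle^p$ at the origin, and so may assume that
\begin{equation}\label{normal}
F\ge\ell\langle\cdot\rangle^p\ge0,\qquad\text{and}\quad F'(0)=0\ \text{ if $F$ is }\CC^1 .
\end{equation}
Thus $Du\in\LL^p_\loc$, and $u\in\LL^q_\loc$ by the Sobolev embedding.

Let $B$ be any ball of radius $R\le1$ whose concentric triple satisfies $3B\Subset\Omega$. Choose $\phi\in\CC^\infty_c(2B)$ with $0\le\phi\le1$ and $\phi=1$ on $B$, and an integer $m\ge q$. Since also $m\ge2$, the cut--off function $\theta:=\phi^m$ satisfies
\begin{equation}\label{cut}
|D\theta|^q\le c\,\theta^{q-1},\qquad |D\theta|^2\le c\,\theta .
\end{equation}
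For $0<\eps<R$ we write $B_\eps=\{h\in\R^n:|h|<\eps\}$ and $g_\eps(x)=\fint_{B_\eps}g(x+h)\dd h$, so that $D\ue=(Du)_\eps$ on $2B$. The letter $c$ stands for positive constants that may depend on $F$, $u$, $B$, $\theta$ and the exponents, but never on $\eps$ or $h$. Integrals with no domain indicated are over $2B$. Both theorems will follow from upper bounds for
\[
E(\eps):=\int\theta\,\bigl(F(Du)-F(D\ue)\bigr).
\]

We need three standard properties of averages.

\begin{lemma}\label{avg}
Let $g\in\LL^1(3B)$, and suppose that $Du\in\LL^r(3B)$ with $p\le r<\infty$. Then:
\begin{itemize}
\item[(i)] $\bigl|\int\theta\,(g_\eps-g)\bigr|\le c\,\eps^2\|g\|_{\LL^1(3B)}$, with $c$ independent of $g$;
\item[(ii)] $|D\ue|\le K\eps^{-n/r}$ on $2B$, with $K>0$ independent of $\eps$;
\item[(iii)] if $r\le q$, then $\|\ue-u\|_{\LL^q(2B)}\le c\,\eps^\alpha$, where $\alpha:=1-\frac nr+\frac nq\in(0,1]$.
\end{itemize}
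\end{lemma}

\begin{proof}
The integral in (i) equals $\int_{3B}(\theta_\eps-\theta)g$, and $|\theta_\eps-\theta|\le c\eps^2$ by Taylor's formula and the symmetry of $B_\eps$. Part (ii) is H\"older's inequality. In (iii) we have $\alpha>0$ because $r\ge p$ and $q<p^*$. For almost every $x\in2B$,
\begin{equation}\label{rep}
\ue(x)-u(x)=\int_0^1\!\fint_{B_\eps}Du(x+th)h\dd h\dd t .
\end{equation}
Substituting $z=th$ and integrating in $t$ gives $|\ue(x)-u(x)|\le c\int_{B_\eps}|z|^{1-n}|Du(x+z)|\dd z$. For $\frac1\beta=1+\frac1q-\frac1r$ the kernel $|z|^{1-n}$ has norm $c\eps^\alpha$ in $\LL^\beta(B_\eps)$, so (iii) follows from Young's convolution inequality.
\end{proof}

\section{Proof of Theorem \ref{th1}}

We begin with the only step that uses minimality.

\begin{proposition}\label{compare}
If $Du\in\LL^r(3B)$ with $p\le r\le q$, then $E(\eps)\le c\,\eps^\alpha$, where $\alpha=1-\frac nr+\frac nq$.
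\end{proposition}

\begin{proof}
Put $t:=\eps^\alpha\in(0,1)$ and
\[
w:=\frac{\ue-u}t-\ue,\qquad v:=u+t\theta w=(1-\theta)u+\theta(1-t)\ue .
\]
Then $v\in u+\WW^{1,p}_0(2B,\R^N)$. Moreover $\|w\|_{\LL^q(2B)}\le c$, by Lemma \ref{avg}(iii) and because $u\in\LL^q(3B)$. Where $\theta>0$, the gradient of $v$ is a convex combination of three matrices:
\[
Dv=(1-\theta)\,Du+\theta(1-t)\,D\ue+t\theta\,\frac{w\otimes D\theta}{\theta}.
\]
Since $F$ is convex and nonnegative, (H1) and \eqref{cut} give
\[
F(Dv)\le(1-\theta)F(Du)+\theta F(D\ue)+c\,t\,(1+|w|^q).
\]
This holds also where $\theta=0$, as $Dv=Du$ there. We integrate and use minimality:
\[
0\le\int\bigl(F(Dv)-F(Du)\bigr)\le-E(\eps)+c\,t .\qedhere
\]
\end{proof}

The next lemma turns a bound for $E$ into integrability of the gradient.

\begin{lemma}\label{tail}
Suppose that $Du\in\LL^r(3B)$ with $p\le r<\infty$, and that $E(\eps)\le c\,\eps^s$ for some $s\in(0,2]$ and all $\eps\in(0,R)$. Then $Du\in\LL^{\tilde r}(B)$ for every $\tilde r<p+\frac{rs}n$.
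\end{lemma}

\begin{proof}
Let $\lambda:=K\eps^{-n/r}$, so that $|D\ue|\le\lambda$ on $2B$ by Lemma \ref{avg}(ii). Put $f(\tau):=\ell(\mu^2+\tau^2)^{p/2}$ for $\tau\ge0$. Let $f_\lambda$ agree with $f$ on $[0,\lambda]$ and continue along the tangent line beyond $\lambda$. Then $f_\lambda$ is convex and nondecreasing, and $0\le f_\lambda\le f$. By (H2) and \eqref{normal}, the function
\[
G(\xi):=F(\xi)-f(|\xi|)+f_\lambda(|\xi|)
\]
is convex and satisfies $0\le G\le F$. It equals $F$ where $|\xi|\le\lambda$, so Jensen's inequality gives
\[
F(D\ue)=G(D\ue)\le\bigl(G(Du)\bigr)_\eps\quad\text{on }2B.
\]
Lemma \ref{avg}(i), applied to $g=G(Du)$, now yields
\begin{equation}\label{gap}
\int\theta\,\bigl(F(Du)-G(Du)\bigr)\le E(\eps)+c\,\eps^2\int_{3B}F(Du)\le c\,\eps^s .
\end{equation}
For $|\xi|\ge2\lambda$ we have $F(\xi)-G(\xi)\ge f(2\lambda)-f(\lambda)-\lambda f'(\lambda)$. After division by $\lambda^p$, the last expression tends to $\ell(2^p-1-p)>0$ as $\lambda\to\infty$. Hence \eqref{gap} implies, for all large $\lambda$,
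\[
\bigl|\{x\in B:|Du(x)|\ge2\lambda\}\bigr|\le c\,\lambda^{-p}\eps^s\le c\,\lambda^{-p-\frac{rs}n}.
\]
Integrating against $\lambda^{\tilde r-1}\dd\lambda$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}: Conclusion]
Let $p\le r\le q$. As $B$ was arbitrary, Proposition \ref{compare} and Lemma \ref{tail} with $s=\alpha$ show that
\begin{equation}\label{step}
Du\in\LL^r_\loc\quad\Longrightarrow\quad Du\in\LL^{\tilde r}_\loc\quad\text{for all }\ \tilde r<p-1+r\Bigl(\frac1n+\frac1q\Bigr).
\end{equation}
Put $\rho:=\sup\{r\ge p:Du\in\LL^r_\loc\}$ and $\kappa:=1-\frac1n-\frac1q$. Observe that $q\ge\frac{np}{n-1}$ is equivalent to $p-1\le\kappa q$, and that in this case $\bar p=(p-1)/\kappa\le q$.

If $\rho>q$, then $u\in\WW^{1,q}_\loc$, which gives both assertions. If $\rho\le q$, taking the supremum over $r$ in \eqref{step} gives $p-1\le\kappa\rho$. Then $\kappa>0$ and $p-1\le\kappa q$, so we are in the case $q\ge\frac{np}{n-1}$, and $\rho\ge\bar p$ as required.
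\end{proof}

\section{Proof of Theorem \ref{th2}}

We now assume the hypotheses of Theorem \ref{th2}, which imply $q<p^*$, and keep the notation of Section 2. The plan is to raise the exponent in the bound for $E$ from $1$ to $2$. We start with some pointwise inequalities. They rest on the classical equivalence
\begin{equation}\label{V}
c^{-1}M^{\frac{p-2}2}|\eta-\xi|\le|V(\eta)-V(\xi)|\le c\,M^{\frac{p-2}2}|\eta-\xi|,\qquad M:=(\mu^2+|\xi|^2+|\eta|^2)^{\frac12},
\end{equation}
valid for $p>1$, $\mu\ge0$ and distinct $\xi,\eta\in\M$; see \cite{GM} for $p\ge2$ and \cite{AF} for $p<2$.

\begin{lemma}\label{alg}
For $\xi,\eta\in\M$ and $W:=1+|\xi|+|\eta|$ we have
\begin{align}
|F'(\xi)|&\le c\,(1+|\xi|)^{q-1},\label{a1}\\
|F'(\xi)|\,|\eta-\xi|&\le c\,W^{q-\frac p2}\,|V(\eta)-V(\xi)|,\label{a2}\\
|V(\eta)-V(\xi)|^2&\le c\,\bigl(F(\eta)-F(\xi)-\langle F'(\xi),\eta-\xi\rangle\bigr).\label{a3}
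\end{align}
\end{lemma}

\begin{proof}
Since $F$ is convex and nonnegative, $\langle F'(\xi),\zeta\rangle\le F(\xi+\zeta)$. The supremum over $|\zeta|=1+|\xi|$ and (H1) give \eqref{a1}.

We may assume $\xi\ne\eta$. By \eqref{V}, inequality \eqref{a2} follows from $|F'(\xi)|\le cW^{q-\frac p2}M^{\frac{p-2}2}$. If $p\le2$, or $\mu>0$, or $|\xi|\ge1$, then $W^{\frac{p-2}2}\le cM^{\frac{p-2}2}$ and this is a consequence of \eqref{a1}. Otherwise it is a consequence of (H3) and $F'(0)=0$.

By (H2) it suffices to prove \eqref{a3} for $\langle\cdot\rangle^p$ in place of $F$. By Taylor's formula the bracket is then at least
\[
p\min\{1,p-1\}\,|\eta-\xi|^2\int_0^1(1-t)\langle\xi+t(\eta-\xi)\rangle^{p-2}\dd t .
\]
On at least one of the intervals $[0,\frac14]$, $[\frac34,1]$ we have $\langle\xi+t(\eta-\xi)\rangle^{p-2}\ge M^{p-2}/c$, and \eqref{V} finishes the proof.
\end{proof}

We write $\Delta_hg(x)=g(x+h)-g(x)$ and set
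\[
\omega(\eps):=\sup_{0<\tau\le\eps}\ \fint_{B_\tau}\int\theta\,|\Delta_hV(Du)|^2\dd x\dd h .
\]
This is finite because $V(Du)\in\LL^2(3B)$.

\begin{lemma}\label{second}
Let $1\le s\le2$ and $r(s):=p+s(q-p)$. If $Du\in\LL^{r(s)}(3B)$, then $E(\eps)\le c\,\eps^s$ and $\omega(\eps)\le c\,\eps^s$.
\end{lemma}

\begin{proof}
Since $r(s)\ge q$, we have $u\in\WW^{1,q}(3B,\R^N)$. By \eqref{a1} and dominated convergence we may differentiate the energy at $u$ in the direction $\theta(\ue-u)$. With $\sigma:=F'(Du)$ this gives
\[
I(\eps):=\int\theta\,\langle\sigma,Du-D\ue\rangle=\int\langle\sigma,(\ue-u)\otimes D\theta\rangle .
\]
By convexity, $E(\eps)\le I(\eps)$. Next take $\xi=Du(x)$ and $\eta=Du(x+h)$ in \eqref{a3}, multiply by $\theta(x)$, integrate in $x$ and average in $h$. By Lemma \ref{avg}(i) with $g=F(Du)$,
\begin{equation}\label{b1}
\fint_{B_\eps}\int\theta\,|\Delta_hV(Du)|^2\dd x\dd h\le c\,\eps^2+c\,|I(\eps)| .
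\end{equation}

It remains to bound $I(\eps)$. As $h$ has mean zero on $B_\eps$, we can replace $Du(x+th)$ by $\Delta_{th}Du(x)$ in \eqref{rep}. Therefore
\begin{equation}\label{b2}
|I(\eps)|\le\int_0^1\!\fint_{B_{t\eps}}\int\eps\,|D\theta|\,|\sigma|\,|\Delta_hDu|\dd x\dd h\dd t .
\end{equation}
Let $W=1+|Du(x)|+|Du(x+h)|$ and $\delta>0$. By \eqref{a1} the integrand in \eqref{b2} is at most $c\,\eps W^q$. By \eqref{a2}, \eqref{cut} and Young's inequality it is also at most $\delta\,\theta|\Delta_hV(Du)|^2+c_\delta\,\eps^2W^{2q-p}$. Since
\[
\min\{\eps W^q,\eps^2W^{2q-p}\}\le(\eps W^q)^{2-s}(\eps^2W^{2q-p})^{s-1}=\eps^sW^{r(s)}
\]
and $\int W^{r(s)}\dd x\le c$, we obtain
\begin{equation}\label{b3}
|I(\eps)|\le\delta\,\omega(\eps)+c_\delta\,\eps^s .
\end{equation}
Using \eqref{b1} and \eqref{b3} at all radii $\tau\le\eps$ gives $\omega(\eps)\le c\,\delta\,\omega(\eps)+c_\delta\,\eps^s$, with $c$ independent of $\delta$. For small $\delta$ this yields $\omega(\eps)\le c\,\eps^s$, and then $E(\eps)\le I(\eps)\le c\,\eps^s$ by \eqref{b3}.
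\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The condition $q<\frac{np}{n-1}$ means $q-p<\frac qn$, so we can fix $\gamma>1$ with $\gamma(q-p)<\frac qn$. For $1\le s\le2$ we then have
\[
r(\gamma s)=p+\gamma s(q-p)<p+\frac{sq}n\le p+\frac{s\,r(s)}n .
\]
By Lemmas \ref{second} and \ref{tail}, $Du\in\LL^{r(s)}_\loc$ therefore implies $Du\in\LL^{r(\gamma s)}_\loc$. Theorem \ref{th1} provides the starting point $r(1)=q$, and after finitely many steps $Du\in\LL^{r(2)}_\loc$. Lemma \ref{second} now gives $\omega(\eps)\le c\,\eps^2$.

Let $\psi^\eps$ be a standard mollifier supported in $B_\eps$. Since $D\psi^\eps$ has integral zero and $|D\psi^\eps|\le c\,\eps^{-n-1}$,
\[
\int_B\bigl|D\bigl(\psi^\eps*V(Du)\bigr)\bigr|^2\le\frac c{\eps^2}\fint_{B_\eps}\int_B|\Delta_hV(Du)|^2\dd x\dd h\le\frac{c\,\omega(\eps)}{\eps^2}\le c .
\]
Letting $\eps\searrow0$ shows that $V(Du)\in\WW^{1,2}(B,\M)$.
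\end{proof}

We close with the example announced in the Introduction. It plays no part in the proofs above.

\begin{proposition}\label{example}
Let $n=2$, $N=1$, $\mu=0$ and $p=q>2$. There are a $\CC^1$ integrand $F$ satisfying (H1), (H2) and a local $F$--minimizer $u$ with $V(Du)\notin\WW^{1,2}_\loc$.
\end{proposition}

\begin{proof}
Put $b:=\frac{p+1}{p-2}>1$, so that $(b-1)(p-2)=3$ and $(b-1)p=2b+1$. With $a:=1+\frac1{4b}$ define
\[
F(\xi):=\frac{|\xi|^p}p+\frac{|\xi_1|^a}a,\qquad
w_\pm(x,y):=|y|^{2b}\Bigl(\cos\bigl(|y|^{-b}\bigr)\pm\tfrac12\bigl(1-|x|^{1+4b}\bigr)\Bigr)
\]
on $\Omega=(-1,1)\times(-d,d)$, where $0<d<1$ and $w_\pm(x,0):=0$. The integrand is $\CC^1$ and satisfies (H1), (H2). For $y\ne0$ we have $|Dw_\pm|\le c|y|^{b-1}$ and $|D^2w_\pm|\le c|y|^{-2}$. Hence
\[
\bigl|\operatorname{div}\bigl(|Dw_\pm|^{p-2}Dw_\pm\bigr)\bigr|\le c\,|y|,\qquad\text{whereas}\qquad
|\partial_xw_\pm|^{a-2}\partial_xw_\pm=\mp c_0|y|^{\frac12}x
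\]
with $c_0>0$. We fix $d$ so small that $\pm\operatorname{div}F'(Dw_\pm)\le0$ for $0<|y|<d$. The fields $F'(Dw_\pm)$ are bounded and continuous across $y=0$, so these inequalities hold weakly in $\Omega$.

Let $u$ be the minimizer of $\mathfrak F(\cdot,\Omega)$ in $w_++\WW^{1,p}_0(\Omega)$; it solves $\operatorname{div}F'(Du)=0$ weakly. As $w_-\le w_+$, both $(u-w_+)^+$ and $(w_--u)^+$ belong to $\WW^{1,p}_0(\Omega)$. Testing with them and using the strict monotonicity of $F'$ gives $w_-\le u\le w_+$.

Suppose that $V(Du)\in\WW^{1,2}_\loc$. We can then fix $x$ such that $u(x,\cdot)$ is absolutely continuous and lies between $w_\pm(x,\cdot)$, and such that $Z:=\bigl(|Du|^{\frac{p-2}2}\partial_yu\bigr)(x,\cdot)$ has a continuous representative in $\WW^{1,2}(0,d/2)$. For large $k$ the points $y_k:=(k\pi)^{-1/b}$ satisfy
\[
(-1)^ku(x,y_k)\ge\tfrac12y_k^{2b},\qquad y_k-y_{k+2}\le c\,y_k^{b+1},
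\]
with $c$ independent of $k$. Thus $(-1)^k\partial_yu(x,\cdot)\ge y_k^{b-1}/c$ on a subset of $(y_{k+1},y_k)$ of positive measure, and there is a point $z_k$ in this interval with $(-1)^kZ(z_k)\ge y_k^{(b-1)p/2}/c$. By the Cauchy--Schwarz inequality,
\[
\int_{z_{k+1}}^{z_k}|Z'|^2\dd y\ge\frac{|Z(z_k)-Z(z_{k+1})|^2}{z_k-z_{k+1}}\ge\frac{y_k^{2b+1}}{c\,y_k^{b+1}}=\frac1{c\,k\pi}.
\]
The sum over $k$ diverges, which contradicts $Z\in\WW^{1,2}(0,d/2)$.
\end{proof}

\end{document}
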